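# FORM CONNECTIONS AND LORENTZIAN REALITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the "neighbours" of Einstein's equations, the fibre metric defined by a triplet of two-forms differs from the group metric of SO(3). As complex theories they have two degrees of freedom per point. We prove that these are lost as soon as the conformal structure is required to be real and Lorentzian, except in the known reformulations of general relativity and self-dual gravity. The number of free Taylor coefficients up to order $r$ is at most $20r^2+\text{const}$, against about $\frac23r^3$ in general relativity, and the exponent two is optimal. Under a generic algebraic condition, a Lorentzian solution is locally determined by its derivatives up to order eight at one point.

&nbsp;

Written in terms of an SO(3) connection and three two-forms [1], Einstein's equations belong to an infinite family of diffeomorphism invariant theories with two complex degrees of freedom per point [2, 3]. Bengtsson [4] traced these neighbours to the presence of two metrics on the fibres, which select two SO(3) subgroups of SL(3). Einstein's equations result when the subgroups coincide. He also gave a real Lorentzian solution that is not Einstein, and noted that the reality conditions were understood only in the Euclidean and neutral signatures.

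The Lorentzian problem has persisted [5]. The strongest result known to us is due to Krasnov and Mitsou [6]. They took the four-parameter family whose Hamiltonian constraint is cubic in the electric and magnetic fields, and found that keeping the three-metric real leaves no degrees of freedom, except in general relativity and self-dual gravity. The purpose of this letter is to settle the question for an arbitrary defining function, assuming only that the light cones are real. The outcome strengthens the criterion of ref. [4]. In Lorentzian signature, the coincidence of the two subgroups, after a constant redefinition of the two-forms, is necessary for there to be any local degrees of freedom. We also obtain a rigidity theorem for generic neighbours.

We begin with some standard geometry. Let $B$ be a column of three complex two-forms on a real four-manifold, with $B\wedge B^T$ non-degenerate. They span the self-dual two-forms of a unique conformal class of complex metrics [7]. This class contains a real Lorentzian metric if and only if [1, 6]

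$$B\wedge\bar B^T=0. \tag{1}$$

Any proposal for a real space-time metric in this class must include eq. (1), whatever conformal factor it prefers. We impose nothing else. All fields are smooth and all considerations are local.

A tetrad, real or complex, gives a standard self-dual basis $\Sigma$ with $\Sigma\wedge\Sigma^T\propto\mathbf 1$. On antisymmetric $3\times3$ matrices of one-forms, the map $\omega\mapsto\omega\wedge\Sigma$ is an isomorphism, and the solution of

$$d\Sigma+\omega\wedge\Sigma=0 \tag{2}$$

is the self-dual Levi-Civita connection. We use two-component spinors [8], so that a symmetric traceless $3\times3$ matrix is a totally symmetric spinor with four unprimed indices. The self-dual part of the curvature of $\omega$ consists of the Weyl spinor $\Psi_{ABCD}$ and the scalar curvature $R$. The anti-self-dual part is the traceless Ricci spinor $\Phi_{ABA'B'}$. The other Weyl spinor obeys the Bianchi identity

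$$\nabla_A^{A'}\tilde\Psi_{A'B'C'D'}=\nabla^B_{(B'}\Phi_{C'D')AB}. \tag{3}$$

For a real Lorentzian tetrad, $\tilde\Psi=\bar\Psi$. The sign $\doteq$ will mean equality up to a non-zero constant factor.

For the dynamics we take the neighbours in the form used in refs. [5, 6],

$$S=\int B^T\wedge F-\tfrac12B^T\wedge MB+\tfrac12\mu f(M),\qquad f(M)=\varphi(\sigma_1,\sigma_2,\sigma_3). \tag{4}$$

Here $F$ is the curvature of an $SO(3,\mathbb C)$ connection $A$, $\mu$ is a four-form, $M$ is a symmetric matrix, and the $\sigma_i$ are the elementary symmetric functions of its eigenvalues $\lambda_i$. The function $\varphi$ is holomorphic. A theory is thus specified by the surface $\mathcal S=\{\varphi=0\}$ in an open subset of $\mathbb C^3$. We take $\mathcal S$ to be connected, with $d\varphi\ne0$, and with distinct $\lambda_i$ at its generic point. Writing $f'$ for the matrix of first derivatives, the field equations are

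$$F=MB,\qquad DB=0,\qquad B\wedge B^T=\mu f'(M),\qquad f(M)=0. \tag{5}$$

The two fibre metrics of ref. [4] are $f'$ and $\mathbf 1$. Non-degeneracy means that $\mu\neq0$ and that $M$ lies in the five-dimensional complex manifold

$$Z=\{M:\ f=0,\ \det f'\neq0\}.$$

A *Lorentzian solution* is a non-degenerate solution $u=(A,B,M)$ of eqs. (1) and (5).

General relativity is the plane $\sigma_1=\Lambda$. In the family singled out in ref. [4] one has $M^{-1}\propto\Omega+\alpha\,\mathrm{Tr}\,\Omega$, with $\Omega\propto F\wedge F^T$ and $\mathrm{Tr}\,\Omega^2+\alpha(\mathrm{Tr}\,\Omega)^2=0$. For $\alpha\ne-1/3$ we can solve for $\Omega$, and we obtain eqs. (5) with

$$f=\mathrm{Tr}\,M^{-2}-\frac{\alpha}{1+3\alpha}(\mathrm{Tr}\,M^{-1})^2,\qquad \mathcal S:\ (1+2\alpha)\sigma_2^2=2(1+3\alpha)\sigma_1\sigma_3,\quad\sigma_3\neq0. \tag{6}$$

This is a quadric cone, which reduces to the plane $\sigma_1=0$ at $\alpha=-1/2$.

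The curvature of $\mathcal S$ will be the main obstruction to reality. At a point of $Z$, choose a matrix $\beta$ with $\beta\beta^T\propto f'$. The tangent vectors $\delta M$ then correspond to the traceless symmetric matrices $\psi=\beta^T\delta M\beta$, and the Hessian of $f$ defines a symmetric bilinear form $H$ on these. We define a binary octic by

$$Q(o)=H(\psi,\psi),\qquad \psi_{ABCD}=o_Ao_Bo_Co_D. \tag{7}$$

Such $\psi$ are precisely the tangent vectors of rank one, $\delta M=zz^T$ with $z^Tf'z=0$. Since $\sigma_i(M+tzz^T)$ is affine in $t$,

$$Q=\varphi''(v,v),\qquad v=d\sigma(zz^T),\qquad d\varphi(v)=0. \tag{8}$$

If the eigenvalues are distinct we may diagonalize $M$. Then $\delta\lambda_i=z_i^2$, so $v$ sweeps out the whole tangent plane of $\mathcal S$. Thus $Q$ is the second fundamental form of $\mathcal S$, pulled back by a fourfold covering that branches where some $\delta\lambda_i$ vanishes. It has eight distinct roots exactly when $\mathcal S$ has two distinct asymptotic directions and no eigenvalue is stationary along either. This is the generic situation.

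Let $Y_1\subset Z$ be the analytic subset on which $Q$ is the zero polynomial. *If $\mathcal S$ is not part of a plane, $Y_1$ has no interior.* Indeed, each fibre of $\sigma$ is a finite union of orbits of the complex orthogonal group. The fibres therefore have dimension three, and $\sigma$ is an open map. An open subset of $Z$ contained in $Y_1$ would give an open subset of $\mathcal S$ with vanishing second fundamental form, and $\mathcal S$ would be planar by analyticity. This is an invariant version of Boillat's characterization of Monge–Ampère equations as the completely exceptional ones [9].

The planes form the family of ref. [6], and they need separate treatment. We take $\varphi$ to be affine. Its four coefficients define a binary cubic, in such a way that the perfect cubes correspond to the functions $\det(sM+t)$. A binary cubic is a cube, a square times an independent linear form, or a difference of two independent cubes. Hence $f$ is one of

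$$\det M_1,\qquad \mathrm{Tr}(M_2\,\mathrm{adj}\,M_1),\qquad \det M_1-\det M_2, \tag{9}$$

where $M_i=s_iM+t_i$ with constants satisfying $\Delta=s_1t_2-s_2t_1\neq0$. Note that $B_i=M_iB=s_iF+t_iB$ obeys $DB_i=0$.

In the first case $Z$ is empty. In the second, $M_1$ is invertible on $Z$. Otherwise $f=0$ would force two of its eigenvalues to vanish, and then the derivative of $f$ with respect to the third $\lambda_i$, which is an eigenvalue of $f'$, would vanish too. Differentiation gives $M_1f'M_1=-\Delta\det M_1\,\mathbf 1$ on $Z$, so $B_1\wedge B_1^T\propto\mathbf 1$. The two subgroups therefore coincide for $B_1$, the connection is Levi-Civita with self-dual curvature, and the metric defined by $B_1$ is Einstein. We call these the *Einstein planes*. They are the known reformulations of general relativity and, for $t_1=0$, of self-dual gravity [5, 6].

In the third case $f'=s_1\,\mathrm{adj}\,M_1-s_2\,\mathrm{adj}\,M_2$. This has rank at most two if the determinants vanish, so both $M_i$ are invertible on $Z$. Moreover $M_1f'M_2=\Delta\det M_1\,\mathbf 1$, and hence $B_1\wedge B_2^T=\nu\mathbf 1$ for a non-zero four-form $\nu$. Choose a tetrad $\rho\hat e$ in the conformal class, with $\hat e$ real and $\rho$ complex, such that $\Sigma\wedge\Sigma^T=\nu\mathbf 1$. Locally $\rho$ and $\hat e$ can be taken to be smooth functions of the values of $B$ and $M$. Then

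$$B_1=\gamma\Sigma,\qquad B_2=\gamma^{-T}\Sigma,\qquad\gamma\gamma^T=M_1M_2^{-1},\qquad\det\gamma=\pm1 .$$

Regard $A$ as an antisymmetric matrix, and split the SL(3) connection $\gamma^{-1}d\gamma+\gamma^{-1}A\gamma$ into its antisymmetric part $\omega$ and its symmetric traceless part

$$P=\tfrac12\,\gamma^{-1}D(M_1M_2^{-1})\,\gamma^{-T}. \tag{10}$$

The equations $DB_1=DB_2=0$ become $d\Sigma+(\omega\pm P)\wedge\Sigma=0$. So $\omega$ is the connection of eq. (2), and $P\wedge\Sigma=0$. The latter says that $P_{ABCDEA'}$ is totally symmetric in its unprimed indices.

The curvature of $\omega+P$ is conjugate to that of $A$, so it is self-dual and algebraic in $B$ and $M$. Its antisymmetric part is $d\omega+\omega\wedge\omega+P\wedge P$. In spinor terms the commutator of two symmetric traceless matrices is a contraction over three indices. It follows that

$$\Phi_{ABA'B'}\doteq P_{CDEFAA'}P^{CDEF}{}_{BB'},\qquad \Psi_{ABCD}\doteq P_{EFGAB}{}^{A'}P^{EFG}{}_{CDA'}+\dots \tag{11}$$

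Free indices of each kind are symmetrized, and the dots stand for a function of $B$ and $M$ without derivatives.

We can now say what is to be counted. Following Einstein [10], we measure the size of the set of solutions by its free Taylor coefficients. Let $\hat g$ be the real metric in the conformal class with volume density $|\mu|$. A *frame* consists of a point, a $\hat g$-orthonormal tetrad there, and an $SO(3,\mathbb C)$ frame there. It determines normal coordinates and a radial gauge,

$$x^a\hat g_{ab}=x^a\eta_{ab},\qquad x^aA_a=0. \tag{12}$$

Let $J_r$ be the Taylor polynomial of $u$ of degree $r$ in this gauge. It is a smooth function of the frame and of the $r$-jet of $u$ in any other gauge. Consider all smooth finite-parameter families of Lorentzian solutions with frames, and let $d(r)$ be the largest rank that $J_r$ attains as a function of the parameters.

In general relativity the symmetrized $j$-th derivative of the Weyl spinor at a point has $(j+1)(j+5)$ complex components, and these are the free data [8]. Therefore

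$$d(r)=\sum_{j\le r}2(j+1)(j+5)+O(1)=\tfrac23r^3+O(r^2). \tag{13}$$

A free function of three variables contributes about $r^3/6$. So eq. (13) describes four such functions, or two degrees of freedom per point. Our results are the following.

**Theorem 1.** *If $\mathcal S$ is not part of an Einstein plane, then $d(r)\le20r^2+C$, where $C$ is a constant independent of the theory. In particular, the Lorentzian solutions do not contain even one free function of three variables.*

**Theorem 2.** *Suppose that two Lorentzian solutions agree up to order eight at a point where $Q$ has eight distinct roots. Then near that point they differ only by a diffeomorphism and a gauge transformation.*

Both proofs start from two Lorentzian solutions, in the gauge (12), that agree up to order $j-1$ at the origin, with $j\ge2$. Let $\delta A$, $\delta B$ and $\delta M$ be the terms of degree $j$ in their difference. The leading parts of eqs. (5), of the identity $D(MB)=0$, and of eq. (1) are

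$$\begin{gathered}d\,\delta A=0,\qquad d\,\delta B=0,\qquad d\,\delta M\wedge B=0,\qquad\mathrm{Tr}(f'\delta M)=0,\\ \delta B\wedge B^T+B\wedge\delta B^T=\delta\mu\,f'+\mu f''(\delta M),\qquad\delta B\wedge\bar B^T+B\wedge\delta\bar B^T=0 .\end{gathered} \tag{14}$$

All coefficients are evaluated at the origin. There $B=\beta\Sigma$, where $\Sigma$ is the constant Minkowski basis and $\beta\beta^T\propto f'$. The third and fourth equations say that $\psi=\beta^T\delta M\beta$ is a massless field of spin two:

$$\partial^{AA'}\psi_{ABCD}=0,\qquad\text{and hence}\qquad\Box\psi_{ABCD}=0. \tag{15}$$

Complex variations of the tetrad account for thirteen of the eighteen components of $\delta B$, namely those that preserve $\Sigma\wedge\Sigma^T\propto\mathbf 1$. So we may write

$$\beta^{-1}\delta B=\delta\Sigma+\theta\Sigma, \tag{16}$$

where $\theta$ is symmetric and traceless, and $\delta\Sigma$ comes from a tetrad variation with complex metric variation $h_{ab}$. This is the linear form of a decomposition used by Freidel [11]. The traceless part of the fifth equation in (14) gives $\theta\doteq H\psi$. The sixth says that the traceless part of $h_{ab}$ is real.

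Let $\omega$ now be the linearized connection of the tetrad variation. Comparing eq. (2) with $d\,\delta B=0$ gives $\omega\wedge\Sigma=d\theta\wedge\Sigma$. The right hand side is a non-zero multiple of the irreducible spinor $\partial^D_{C'}\theta_{ABCD}$. By Schur's lemma, $\omega_{ABCC'}\doteq\partial^D_{C'}\theta_{ABCD}$. The linearized curvature of $h_{ab}$ can then be read off from $d\omega$:

$$\Psi_{ABCD}\doteq\Box\theta_{ABCD},\qquad R=0,\qquad\Phi_{ABA'B'}\doteq\partial^C_{A'}\partial^D_{B'}\theta_{ABCD}. \tag{17}$$

Since $H$ is constant, eq. (15) gives $\Psi=0$. The linearized Weyl tensor depends only on the traceless part of $h_{ab}$, which is real, so $\tilde\Psi=0$ as well. The Bianchi identity (3) now yields an equation that is absent from the complex theory:

$$\partial^B_{B'}\partial^C_{C'}\partial^D_{D'}(H\psi)_{ABCD}=0. \tag{18}$$

We also need to know that *a solution of eqs. (14) that respects the gauge (12) is determined by $\psi$*. First, $\delta A$ is closed and $x^a\delta A_a=0$, so $\delta A=0$. Suppose that $\psi=0$. Then $\delta M$, $\theta$ and $\omega$ vanish, and so does the whole linearized Riemann tensor of $h_{ab}$. Thus $h_{ab}=2\partial_{(a}\xi_{b)}$, with $\xi$ homogeneous of degree $j+1\geq3$. The imaginary part of $\xi$ is a conformal Killing vector. These have degree at most two, so $\xi$ is real.

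The difference $\delta\Sigma-\mathcal L_\xi\Sigma$ is a rotation of $\Sigma$ with vanishing connection. It is therefore constant, and zero by homogeneity. So $\delta B=\mathcal L_\xi B$ and $\delta\hat g_{ab}=2\partial_{(a}\xi_{b)}$. Contracting the gauge condition $x^a\delta\hat g_{ab}=0$ with $x^b$ gives $x\cdot\xi=0$, after which the condition itself reads $j\xi_b=0$. This proves the assertion.

It remains to count the fields $\psi$. All derivatives of a solution of eq. (15) are totally symmetric spinors. The homogeneous solutions of degree $j$ are therefore spanned by

$$o_Ao_Bo_Co_D\,(k\cdot x)^j,\qquad k_{AA'}=o_A\tilde o_{A'},$$

where $o$ and $\tilde o$ are independent complex spinors. Associating this field with evaluation at $(o,\tilde o)$ identifies the solution space with the dual of $\mathcal R_{j+4,j}$, the space of polynomials of bidegree $(j+4,j)$.

A scalar equation for $\psi$ with constant coefficients, homogeneous of order $m\le j$, has a symbol $p\in\mathcal R_{m+4,m}$, obtained by substituting $\psi\to oooo$ and $\partial\to o\tilde o$. The powers $(k\cdot x)^{j-m}$ span $\mathcal R_{j-m,j-m}$ as $x$ varies. So the equation holds exactly when the corresponding functional annihilates $p\,\mathcal R_{j-m,j-m}$. If $p\neq0$ and $m\le8\le j$, the surviving fields form a space of complex dimension

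$$(j+5)(j+1)-(j-m+1)^2\le20j-44. \tag{19}$$

A single non-trivial equation of order at most eight is thus enough for Theorem 1. To find one in all cases, we assign a *type* to each point of a solution.

If $\mathcal S$ is not planar, put $Y_0=Z$, and for $l\geq1$ let $Y_{l+1}$ be the singular set of $Y_l$. The type is the largest $l$ with $M\in Y_l$. For a plane of the third kind in eq. (9), the type is 2 if $P=0$, it is 1 if $P$ is non-zero and of the null form $\kappa_A\kappa_B\kappa_C\kappa_D\kappa_E\tau_{A'}$, and it is 0 otherwise. In both cases the type is gauge invariant, bounded and upper semicontinuous. For the moment we assume that our two solutions have the same constant type near the origin.

Suppose first that $\mathcal S$ is not planar. Because $H$ is symmetric, the symbols of eq. (18) are

$$\tilde o_{B'}\tilde o_{C'}\tilde o_{D'}\,\frac{\partial Q}{\partial o^A}. \tag{20}$$

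For type 0 they do not all vanish. For type $l\ge1$, both solutions take values in the manifold $Y_l\setminus Y_{l+1}$, whose dimension is at most four. Then $\delta M$ is tangent to this manifold, and $\psi$ obeys an algebraic equation $\ell^{ABCD}\psi_{ABCD}=0$. Its symbol is a non-zero quartic.

For a plane of the third kind $Q$ vanishes, and we must look one order further. We have $\delta(M_1M_2^{-1})=\Delta M_2^{-1}\delta M\,M_2^{-1}$, and $\beta\propto M_2^{-1}\gamma^{-T}$ at the origin. By eq. (10), the tensors $P$ of the two solutions first differ in degree $j-1$, by

$$\delta P_{ABCDEA'}\doteq\partial_{EA'}\psi_{ABCD}. \tag{21}$$

For type 2 this must vanish. For type 1 it must be tangent to the manifold of null spinors, so its contraction with five factors of $\kappa$ vanishes. That equation has the non-zero symbol $(\kappa\cdot o)^5\tilde o_{A'}$.

For type 0 we use the exact curvature (11). It shows that the spinors $\Phi$ and $\Psi$ of the two solutions first differ in degree $j-1$, by terms bilinear in $\delta P$ and the value of $P$ at the origin. Reality gives $\tilde\Psi=(\bar\rho/\rho)^2\bar\Psi$, so the same holds for $\tilde\Psi$ with the conjugate quantities. The connections differ only in degree $j-1$ and higher. The part of degree $j-2$ in the difference of the Bianchi identities is therefore

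$$\partial^B_{(B'}\delta\Phi_{C'D')AB}=\partial_A^{A'}\delta\tilde\Psi_{A'B'C'D'}. \tag{22}$$

The left hand side is a second order operator acting on $\psi$, and the right hand side is one acting on $\bar\psi$. To find their symbols we substitute $\psi\to oooo$ and $\bar\psi\to\tilde o\tilde o\tilde o\tilde o$. From eqs. (11) and (21),

$$\delta\Phi_{ABA'B'}\doteq o_{(A}P_{B)CDEF(A'}\tilde o_{B')}\,o^Co^Do^Eo^F,$$

$$\delta\tilde\Psi_{A'B'C'D'}\doteq\tilde o_{(A'}\tilde o_{B'}\bar P_{C'D')E'F'G'A}\,\tilde o^{E'}\tilde o^{F'}\tilde o^{G'}o^A .$$

Up to non-zero constants, the symbols of the two sides of eq. (22) are then

$$o_A\,\tilde o_{(B'}\tilde o_{C'}\pi_{D')}\qquad\text{and}\qquad o_A\,\tilde o_{(B'}\tilde o_{C'}\tilde\pi_{D')}, \tag{23}$$

where

$$\pi_{A'}=P_{ABCDEA'}\,o^Ao^Bo^Co^Do^E,\qquad\tilde\pi_{A'}=\bar P_{A'B'C'D'E'A}\,\tilde o^{B'}\tilde o^{C'}\tilde o^{D'}\tilde o^{E'}o^A .$$

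We can eliminate $\bar\psi$. Take $A=0$ in eq. (22). Apply to the $0'0'0'$ component a scalar differential operator with symbol $(o_0)^5(\tilde o_{1'})^2\tilde\pi_{1'}$, and to the $1'1'1'$ component one with symbol $(o_0)^5(\tilde o_{0'})^2\tilde\pi_{0'}$. Such operators exist, since both expressions have bidegree $(6,6)$ and hence are polynomials in $k$. The two right hand sides now have the same symbol, so they agree on every massless field $\bar\psi$. Subtracting, we obtain an equation of order eight for $\psi$ alone, with symbol

$$(o_0)^6(\tilde o_{0'}\tilde o_{1'})^2\,(\pi_{0'}\tilde\pi_{1'}-\pi_{1'}\tilde\pi_{0'}). \tag{24}$$

Suppose that this vanishes identically. Observe that $5\tilde\pi$ is the gradient of the quintic $q_o(\tilde o)=\tilde\pi_{A'}\tilde o^{A'}$, while $\pi$ is independent of $\tilde o$ and is non-zero for generic $o$. For such $o$ the quintic is constant in the direction $\pi$, so it is a multiple of a fifth power. Now $q_o$ depends linearly on $o$, and a generic combination of two independent fifth powers has five distinct roots. All the $q_o$ must therefore be multiples of a single fifth power. This makes $P$ null, contrary to the assumption of type 0. So the symbol (24) is non-zero.

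In every case, then, the leading differences of degree $j\geq8$ lie in a real vector space of dimension at most $40j-88$. This space depends only on the common first order jet.

To finish the proof of Theorem 1, take any family of solutions with frames, and enlarge it by including the position of the base point among the parameters. The rank of $J_r$ is lower semicontinuous, so it suffices to bound it on a dense set of parameter values. On an open dense set, the type at the base point and the ranks of $J_0,\dots,J_r$ are all locally constant. Since the base point is one of the parameters, each of the corresponding solutions has constant type near its origin. The preceding analysis then applies along each fibre of $J_{j-1}$, and gives

$$\mathrm{rank}\,J_j-\mathrm{rank}\,J_{j-1}\le40j-88,\qquad 8\le j\le r.$$

Summing over $j$ gives $d(r)\le20r^2+C$, where $C$ is the dimension of the space of all 7-jets of $u$. This proves Theorem 1, with no restriction on the algebraic type of the solutions.

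For Theorem 2 we use all the components of eq. (20). If $Q$ has distinct roots, its two partial derivatives are forms of degree seven with no common root. Their resultant is non-zero, so they generate all binary forms of degree at least thirteen. The symbols (20) therefore generate all of $\mathcal R_{j+4,j}$ when $j\ge9$. In those degrees $\psi=0$, and eqs. (14) together with the gauge conditions have only the zero solution.

Now consider the coefficients of degree nine of any Lorentzian solution in the gauge (12). Expanding eqs. (1), (5), (12) and $D(MB)=0$ gives an inhomogeneous linear system for them. Its matrix depends smoothly on $J_0$, and its right hand side depends smoothly on $J_8$. We have just shown that the matrix is injective at the given value of $J_0$. It has a smooth left inverse nearby, and so

$$J_9=W(J_8) \tag{25}$$

for a smooth function $W$ that is the same for all Lorentzian solutions and frames with $J_0$ near that value.

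Transport the frame in parallel along a geodesic of $\hat g$ from the given point. The derivative of $J_8$ along the geodesic is a smooth function of $J_9$ and of the constant frame components of the velocity. By eq. (25), $J_8$ obeys a closed system of ordinary differential equations. Our two solutions provide the same initial value, so they have the same $J_8$ along all short radial geodesics.

In particular $B$, $M$, $F$ and the Riemann tensor of $\hat g$ have the same components in the radially parallel frames. As in Cartan's local equivalence theorem, the Jacobi equation then shows that the parallel tetrads agree in normal coordinates. In the radial gauge $F$ determines $A$. The two solutions therefore coincide in the gauge (12), and Theorem 2 is proved.

Two families of exact solutions show that Theorem 2 is not empty and that the exponent in Theorem 1 cannot be lowered. The first consists of the Bianchi I solutions of ref. [12], which generalize the Kasner-like metrics of ref. [4]. Let $\varphi$ be real, and set $A^i=\mathrm i\,a_i(t)\,dx^i$ (no sum), $M=\mathrm{diag}(\lambda_i)$ and $B=M^{-1}F$, with $a_i$ and $\lambda_i$ real and non-zero. Eq. (1) holds identically. With $f_i=\partial f/\partial\lambda_i$, the field equations hold if $f=0$ initially and

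$$\frac{\dot a_i}{a_i}=\lambda_i^2f_i,\qquad\dot\lambda_i=\lambda_i\sum_k\lambda_kf_k(\lambda_k-\lambda_i). \tag{26}$$

This flow conserves $f$, so a Lorentzian solution passes through every real invertible diagonal $M\in Z$. Take for example the surface $\sigma_1=\Lambda+\epsilon(\sigma_2^2+\sigma_3^2)$, with $\epsilon\neq0$ as small as we please. At real points its asymptotic directions are distinct and not real, whereas the directions $\delta\lambda_i=0$ are real. Theorem 2 then applies wherever the $\lambda_i$ are distinct, and the nearby Lorentzian solutions are locally determined by finitely many numbers.

For the second family, let $\mathcal S$ pass through the origin, with $\varphi=\sigma_1+c\,\sigma_2+c'\sigma_3+O(\sigma^2)$. Consider the vacuum pp-wave

$$ds^2=-2\,dw\,dy+2\,d\zeta\,d\bar\zeta+(K+\bar K)\,dw^2, \tag{27}$$

where $K(w,\zeta)$ is holomorphic in $\zeta$. Its self-dual connection has $F=M\Sigma$, where $M$ is $\partial_\zeta^2K$ times a constant matrix of square zero. Hence $f(M)=0$ and $f'=\mathbf 1-cM$, and one checks that $B=\Sigma-\frac12cF$ solves eqs. (1) and (5).

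Now add to $K$ the product of $\zeta^2$ and a homogeneous polynomial of degree $j\geq2$ in $w$ and $\zeta$. This changes $u$ first in degree $j$, with a non-zero $\delta M$ that survives the passage to the gauge (12). Each degree supplies $2(j+1)$ real parameters, so $d(r)\ge r^2$ for $r\geq2$. Unless $\mathcal S$ is an Einstein plane, $d(r)$ therefore grows exactly quadratically in these theories.

Finally, we comment on the scope of the results. For planes, Theorem 1 confirms the conclusion of ref. [6] in quantitative form. For the other surfaces it appears to be new, as does Theorem 2. Theorem 1 covers the family (6) for every $\alpha$ other than the Einstein value $-1/2$ and the value $-1/3$, where the passage to eq. (4) fails. Theorem 2 does not apply to that family, because the octic of a cone is a perfect square.

When $M$ is a constant multiple of the unit matrix, both $Q$ and $P$ vanish. The obstructions found here are then invisible at linear order. So there is no conflict with the reality conditions that Alexander and Hell [13] impose on linear perturbations of Minkowski and de Sitter space. Theorem 1 does show that, in a theory other than an Einstein plane, a full set of real linear waves cannot be tangent to families of exact solutions with real light cones.

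The signature entered through the fact that $\tilde\Psi$ is the complex conjugate of $\Psi$. In the Euclidean and neutral signatures the two Weyl spinors are independent, eqs. (18) and (22) do not arise as constraints on $\psi$, and the neighbours keep their two degrees of freedom.

&nbsp;
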